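\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{The circle minimizes integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\R^d$ be a simple closed rectifiable curve and let $\M_p(\Gamma)$ be the integral over $\Gamma^3$ of the $p$th power of the Menger curvature. Strzelecki, Szuma\'nska and von der Mosel showed that $\M_p$ is a knot energy for $p>3$. It remained open whether the circle minimizes $\M_p$ among curves of given length, and whether $\M_p$ separates knotted curves from the unknot. In this paper we answer both questions. The circle is the unique minimizer for every $p\ge2$, in every dimension, and nontrivial knots stay above its energy by a definite factor for every $p\ge3$. Both ranges of $p$ are sharp. The proof uses the permutations of the parametric kernels $x/|x|^2-tx$.
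\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\Hh$ be the one-dimensional Hausdorff measure in $\R^d$. A Borel set is \textit{rectifiable} if $\Hh$-almost all of it is covered by countably many Lipschitz curves. Let $\gamma:\R/L\mathbb{Z}\to\R^d$ be a Lipschitz map with $|\gamma'|=1$ a.e. We call its image $\Gamma$ a \textit{loop} of length $L$ if $\Hh(\Gamma)=L$. By the area formula, $\gamma$ then carries Lebesgue measure to $\Hh\lfloor\Gamma$. Every simple closed rectifiable curve is a loop. The definition also allows self-intersections of zero length, but it excludes, for instance, a segment traversed twice.

The \textit{Menger curvature} $c(x,y,z)$ of three distinct points is the reciprocal of the radius of the circle through them, and is zero for collinear points. If the triangle $(x,y,z)$ has area $S$, then
\begin{equation}\label{curv}
c(x,y,z)=\frac{4S}{|x-y|\,|y-z|\,|x-z|}.
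\end{equation}
For $p>0$ and a Borel set $E$ with $0<L=\Hh(E)<\infty$, the \textit{integral Menger curvature} and its scale invariant normalization are
$$
\M_p(E)=\iiint_{E^3}c(x,y,z)^p\,d\Hh(x)\,d\Hh(y)\,d\Hh(z),\qquad
\En_p(E)=L\left(\frac{\M_p(E)}{L^3}\right)^{1/p}.
$$
By H\"older's inequality, $\En_p(E)$ is non-decreasing in $p$. For a circle, $\En_p=2\pi$ for all $p$.

The case $p=2$ belongs to harmonic analysis. Melnikov \cite{M} found that $c^2$ is a symmetrization of the Cauchy kernel. Melnikov and Verdera \cite{MV} deduced that, for measures with linear growth, the integral of $c^2$ equals six times the squared $L^2$-norm of the Cauchy transform, up to an error controlled by the total mass. David and L\'eger \cite{L} proved that $\M_2(E)<\infty$ forces $E$ to be rectifiable.

Larger exponents entered geometric knot theory after Gonzalez and Maddocks \cite{GM} proposed to measure the thickness of a curve by means of $c$. The basic result is due to Strzelecki, Szuma\'nska and von der Mosel.

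\begin{theoremA}[\cite{SSM1,SSM2}]\label{thmA}
Let $p>3$. A simple closed curve in $\R^3$ with finite $\M_p$ has an arclength parametrization of class $C^{1,1-3/p}$. Among the curves of given length in a given tame knot class there is one which minimizes $\M_p$.
\end{theoremA}

Theorem~\ref{thmA} does not identify any minimizer. The following two questions were left open in \cite{SSM2}; see also the survey \cite{SM2}.
\begin{enumerate}
\item Is the circle the unique minimizer of $\M_p$ among closed curves of given length?
\item Does $\M_p$ detect the unknot, that is, is its infimum over nontrivial knots of given length strictly larger than its infimum over unknotted curves?
\end{enumerate}
The numerical experiments of Hermes \cite{He} support a positive answer to the first one.

For several related energies the circle is known to be optimal. This was proved by Freedman, He and Wang \cite{FHW} for the M\"obius energy, by Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH} for a large class of energies built from chord lengths, by Strzelecki and von der Mosel \cite{SM1} for the integrals of $\sup_{y,z}c(x,y,z)^p$, and by Volkmann \cite{Vol} for the tangent-point energies. These are single or double integrals, and the results give no sharp lower bound for the triple integral $\M_p$. We know of no earlier answer to question (1) for any finite $p\ge2$.

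Our approach resembles that of Chunaev's paper \cite{Ch} on singular integrals and rectifiability. For an odd kernel $K:\R^d\setminus\{0\}\to\R^d$ consider the \textit{permutations}
\begin{equation}\label{perm}
\begin{split}
p_K(x,y,z)={}&K(x-y)\cdot K(x-z)+K(y-x)\cdot K(y-z)\\
&+K(z-x)\cdot K(z-y).
\end{split}
\end{equation}
The idea of \cite{Ch} is to add to one kernel a multiple $t$ of another, to expand the permutations as a quadratic polynomial in $t$, and to study its mixed coefficient. In this paper we do so for
\begin{equation}\label{Kt}
K_t(x):=\kappa(x)-t\,x,\qquad \kappa(x):=\frac{x}{|x|^2},\qquad t\in\R.
\end{equation}
Here the mixed coefficient is a constant, and the other two coefficients are $c^2/2$ and half the sum of the squared sides. After integration, this bounds the three-point energy $\M_2$ from below by a two-point quantity, with no loss for the circle.

For question (2) we also use a theorem of Denne and Sullivan. The \textit{distortion} of a simple closed curve $\Gamma$ is $\sup d_\Gamma(x,y)/|x-y|$, where $d_\Gamma(x,y)$ is the length of the shorter arc between distinct points $x,y\in\Gamma$.

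\begin{theoremA}[\cite{DS}]\label{thmB}
The distortion of a nontrivial tame knot in $\R^3$ is at least $5\pi/3$.
\end{theoremA}

\section{Main results}

We start with an inequality for general sets. For a bounded Borel set $E$ with $0<L=\Hh(E)<\infty$, its \textit{moment of inertia} is
\begin{equation}\label{inertia}
I(E):=\min_{x_0\in\R^d}\int_E|x-x_0|^2\,d\Hh(x)=\frac1{2L}\iint_{E^2}|x-y|^2\,d\Hh(x)\,d\Hh(y).
\end{equation}

\begin{theorem}\label{thm1}
Let $E\subset\R^d$ be a bounded rectifiable set with $0<L=\Hh(E)<\infty$. Then
\begin{equation}\label{main}
\M_2(E)+2\pi^2L\ge\frac32\,\frac{L^4}{I(E)}.
\end{equation}
Equality holds for circles.
\end{theorem}

\begin{remark}\label{rem1}
In \cite{Ch} the parameter is chosen so that the permutations are non-negative for every triple. This is impossible for the kernels (\ref{Kt}) with $t>0$, since $p_{K_t}$ is negative on small collinear triples. We use instead that the $L^2$-norm of the associated operator is non-negative; passing to $L^2$-norms when permutations change sign is also the approach of \cite{ChMT}. For a sharp result the error term of the Melnikov--Verdera identity has to be known exactly, and it accounts for the term $2\pi^2L$ in (\ref{main}). Its value was found in the plane by Tolsa and Verdera \cite{TV}, and we prove the version that we need. The corresponding inequality for measures on the line is Voiculescu's free Cram\'er--Rao inequality \cite{Voi}.
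\end{remark}

The next theorem answers question (1).

\begin{theorem}\label{thm2}
Let $\Gamma\subset\R^d$ be a loop of length $L$ and let $p\ge2$. Then
\begin{equation}\label{circle}
\M_p(\Gamma)\ge(2\pi)^pL^{3-p},\qquad\text{that is,}\qquad\En_p(\Gamma)\ge2\pi,
\end{equation}
with equality if and only if $\Gamma$ is a circle. Moreover, if $L=2\pi$ and $\gamma$ is the arclength parametrization of $\Gamma$, then there is an arclength parametrization $\sigma$ of a unit circle such that
\begin{equation}\label{stab}
\frac1{2\pi}\int_0^{2\pi}|\gamma'(s)-\sigma'(s)|^2\,ds\le12\left(\frac{\En_p(\Gamma)^2}{4\pi^2}-1\right).
\end{equation}
For $0<p<2$, the infimum of $\En_p$ over smooth convex plane curves is zero.
\end{theorem}

Applying Theorem~\ref{thm1} to subarcs, we also answer question (2). The result includes the scale invariant exponent $p=3$, which Theorem~\ref{thmA} does not cover.

\begin{theorem}\label{thm3}
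If $\Gamma\subset\R^3$ is a rectifiable nontrivial tame knot and $p\ge3$, then
\begin{equation}\label{gap}
\En_p(\Gamma)^3>1.001\cdot(2\pi)^3.
\end{equation}
For $2\le p<3$, the infimum of $\En_p$ over any tame knot class is $2\pi$.
\end{theorem}

\begin{remark}
Thus the circle is a minimizer exactly when $p\ge2$, and in that range $\M_p$ detects the unknot exactly when $p\ge3$. Example~\ref{ex2} below shows that the right hand side of (\ref{stab}) cannot be replaced by a higher power of the deficit. We do not claim that the constants $12$ and $1.001$ are optimal.
\end{remark}

\section{Auxiliary results}

We first expand the permutations in the parameter, as in \cite[Lemma 1]{Ch}.

\begin{lemma}\label{lem1}
For distinct $x,y,z\in\R^d$ and $t\in\R$,
\begin{equation}\label{parabola}
p_{K_t}(x,y,z)=\tfrac12\,c(x,y,z)^2-3t+\tfrac12\left(|x-y|^2+|y-z|^2+|x-z|^2\right)t^2.
\end{equation}
\end{lemma}

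\begin{proof}
Put $a_1=|y-z|$, $a_2=|x-z|$, $a_3=|x-y|$. Then $(x-y)\cdot(x-z)=\frac12(a_2^2+a_3^2-a_1^2)$, and similarly at the other two vertices. Adding these three identities gives the coefficient of $t^2$. By Heron's formula and (\ref{curv}), the constant term is
$$
p_\kappa=\frac{2(a_1^2a_2^2+a_2^2a_3^2+a_1^2a_3^2)-(a_1^4+a_2^4+a_3^4)}{2a_1^2a_2^2a_3^2}=\frac{8S^2}{a_1^2a_2^2a_3^2}=\frac{c^2}2 .
$$
The coefficient of $-t$ consists of six products. We group them according to the side on which $\kappa$ is evaluated. For the side $xy$ we get
$$
\kappa(x-y)\cdot(x-z)+\kappa(y-x)\cdot(y-z)=\kappa(x-y)\cdot(x-y)=1,
$$
and each of the other two sides also contributes $1$.
\end{proof}

In the next two lemmas, $F\subset\R^d$ is a bounded rectifiable set with $0<\Hh(F)<\infty$, and $\nu=\Hh\lfloor F$ satisfies, for some constant $m$,
\begin{equation}\label{growth}
\nu(B(y,r))\le mr,\qquad y\in F,\quad r>0.
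\end{equation}
Here $B(y,r)$ is the open ball; the same bound follows for closed balls. For $\varepsilon>0$ let
$$
U_\varepsilon=\{(x,y,z):|x-y|>\varepsilon,\ |x-z|>\varepsilon,\ |y-z|\le\varepsilon\}.
$$
By the triangle inequality,
\begin{equation}\label{comparable}
\tfrac12|x-y|\le|x-z|\le2|x-y|\qquad\text{on }U_\varepsilon.
\end{equation}

\begin{lemma}\label{lem2}
For every $t\in\R$,
$$
\lim_{\varepsilon\to0}\iiint_{U_\varepsilon}K_t(x-y)\cdot K_t(x-z)\,d\nu(x)\,d\nu(y)\,d\nu(z)=\frac{\pi^2}3\,\Hh(F).
$$
\end{lemma}

\begin{proof}
By (\ref{comparable}), on $U_\varepsilon\cap F^3$ the integrand differs from $\kappa(x-y)\cdot\kappa(x-z)$ by at most $4|t|+t^2(\diam F)^2$. By (\ref{growth}), the $\nu^3$-measure of $U_\varepsilon$ is at most $m\varepsilon\,\Hh(F)^2$. So we may assume that $t=0$.

For $y\in F$ define the rescaled measure $\nu_{y,\varepsilon}(A)=\varepsilon^{-1}\nu(y+\varepsilon A)$. Set
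$$
\Psi(X,Z)=\kappa(X)\cdot\kappa(X-Z)\qquad\text{if }|Z|\le1,\ |X|>1,\ |X-Z|>1,
$$
and $\Psi=0$ otherwise. After the substitution $x=y+\varepsilon X$, $z=y+\varepsilon Z$, the triple integral becomes $\int e_\varepsilon(y)\,d\nu(y)$, where
$$
e_\varepsilon(y)=\iint\Psi(X,Z)\,d\nu_{y,\varepsilon}(X)\,d\nu_{y,\varepsilon}(Z).
$$
We have $|\Psi|\le2|X|^{-2}$ by (\ref{comparable}), and $\nu_{y,\varepsilon}(B(0,r))\le mr$. Hence, for $R\ge1$,
\begin{equation}\label{tail}
\iint_{|X|>R}|\Psi|\,d\nu_{y,\varepsilon}\,d\nu_{y,\varepsilon}\le2m\int_R^\infty\frac{2}{r^3}\,mr\,dr=\frac{4m^2}R.
\end{equation}
In particular, $|e_\varepsilon(y)|\le4m^2$.

Since $F$ is rectifiable, for $\nu$-a.e. $y$ there is a line $V$ through the origin such that $\nu_{y,\varepsilon}\to\Hh\lfloor V$ as $\varepsilon\to0$, when tested against continuous functions with compact support \cite[Theorem 2.83]{AFP}. The product measures then converge as well. The function $\Psi$, restricted to $|X|\le R$, is bounded, has compact support, and is continuous outside a null set of the limit product measure. Together with (\ref{tail}), this gives
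$$
\lim_{\varepsilon\to0}e_\varepsilon(y)=\int_{-1}^1\int_{\{|u|>1,\ |u-v|>1\}}\frac{du}{u(u-v)}\,dv .
$$
The inner integral is even in $v$. For $0<v\le1$ it is taken over $u<-1$ and $u>1+v$, and each of these half-lines contributes $v^{-1}\log(1+v)$. Therefore the limit equals
$$
4\int_0^1\frac{\log(1+v)}v\,dv=\frac{\pi^2}3.
$$
The lemma follows by dominated convergence.
\end{proof}

Let
$$
T_{t,\varepsilon}(x)=\int_{|x-y|>\varepsilon}K_t(x-y)\,d\nu(y).
$$

\begin{lemma}\label{lem3}
If $\M_2(F)<\infty$ and $L=\Hh(F)$, then for every $t\in\R$
\begin{equation}\label{exact}
\lim_{\varepsilon\to0}\int|T_{t,\varepsilon}|^2\,d\nu=\frac16\M_2(F)+\frac{\pi^2}3L-L^3t+L^2I(F)\,t^2.
\end{equation}
\end{lemma}

\begin{proof}
The integral on the left is the $\nu^3$-integral of $K_t(x-y)\cdot K_t(x-z)$ over the set where $|x-y|>\varepsilon$ and $|x-z|>\varepsilon$. This set is the disjoint union of $U_\varepsilon$ and the set $S_\varepsilon$ of triples whose three mutual distances exceed $\varepsilon$. By Lemma~\ref{lem2}, the part over $U_\varepsilon$ tends to $\pi^2L/3$.

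The set $S_\varepsilon$ is symmetric in $x,y,z$, so the part over $S_\varepsilon$ equals $\frac13\iiint_{S_\varepsilon}p_{K_t}\,d\nu^3$. The function (\ref{parabola}) is integrable over $F^3$, and the sets $S_\varepsilon$ increase to a set of full measure. By (\ref{inertia}), each squared side has integral $2L^2I(F)$. Thus this part tends to $\frac16\M_2(F)-L^3t+L^2I(F)t^2$.
\end{proof}

It remains to estimate the moment of inertia of loops and arcs. The first estimate is Wirtinger's inequality with a remainder. We write $\langle f\rangle$ for the mean of $f$ over $[0,2\pi]$.

\begin{lemma}\label{lem4}
Let $\Gamma$ be a loop of length $2\pi$ with arclength parametrization $\gamma$, and let $J=I(\Gamma)/(2\pi)$. Then $J\le1$, and there is an arclength parametrization $\sigma$ of a unit circle such that
$$
\langle|\gamma'-\sigma'|^2\rangle\le\tfrac{52}3\,(1-J).
$$
\end{lemma}

\begin{proof}
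Let $\gamma_k\in\mathbb{C}^d$ be the Fourier coefficients of $\gamma$. Then $J=\sum_{k\ne0}|\gamma_k|^2$ and $\sum k^2|\gamma_k|^2=1$. Write $\gamma=\gamma_0+\omega+\eta$, where $\omega$ contains the frequencies $\pm1$ and $\eta$ contains the higher ones. Since $k^2-1\ge\frac34k^2$ for $|k|\ge2$,
\begin{equation}\label{eta}
1-J=\sum_{|k|\ge2}(k^2-1)|\gamma_k|^2\ge\tfrac34\langle|\eta'|^2\rangle.
\end{equation}

After a shift of the parameter, $\omega(s)=a\,e_1\cos s+b\,e_2\sin s$ with orthonormal $e_1,e_2$ and $a,b\ge0$. Put $\sigma(s)=e_1\cos s+e_2\sin s$, $\alpha=a^2-1$ and $\beta=b^2-1$. We have $a^2+b^2=2\langle|\omega'|^2\rangle\le2$, so $|\omega'|\le\sqrt2$. Also $\big||\omega'|-1\big|\le|\eta'|$ a.e., because $|\gamma'|=1$. Since $|\omega'|^2-1=\alpha\sin^2s+\beta\cos^2s$ and $(1+\sqrt2)^2<6$, it follows that
$$
\frac{\alpha^2+\beta^2}4\le\frac{3\alpha^2+2\alpha\beta+3\beta^2}8=\langle(|\omega'|^2-1)^2\rangle\le6\langle|\eta'|^2\rangle .
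$$
By orthogonality and the inequalities $|a-1|\le|\alpha|$, $|b-1|\le|\beta|$,
$$
\langle|\gamma'-\sigma'|^2\rangle=\frac{(a-1)^2+(b-1)^2}2+\langle|\eta'|^2\rangle\le13\langle|\eta'|^2\rangle .
$$
Now apply (\ref{eta}).
\end{proof}

The second estimate concerns arcs that nearly close up. The number $0.191$ is chosen to exceed $3/(5\pi)=0.19098\ldots$

\begin{lemma}\label{lem5}
Let $A\subset\R^d$ be a simple arc of length $\ell$ whose end points are at distance at most $0.191\,\ell$. Then $\pi^2I(A)\le0.4761\,\ell^3$.
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$. Let $\gamma:[0,1]\to A$ be the arclength parametrization and put
$$
v_k=\sqrt2\int_0^1\gamma'(s)\sin(k\pi s)\,ds,\qquad k\ge1.
$$
Then $\sum|v_k|^2=1$. Integration by parts shows that the coefficients of $\gamma$ with respect to $\sqrt2\cos(k\pi s)$ are $-v_k/(k\pi)$. Hence
\begin{equation}\label{v1}
\pi^2I(A)=\sum_{k\ge1}\frac{|v_k|^2}{k^2}\le|v_1|^2+\frac{1-|v_1|^2}4=\frac{1+3|v_1|^2}4.
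\end{equation}
Subtracting the constant $\frac35$ from $\sin\pi s$, we obtain
$$
\frac{|v_1|}{\sqrt2}\le\int_0^1\left|\sin\pi s-\tfrac35\right|ds+\tfrac35\,|\gamma(1)-\gamma(0)|.
$$
The integral equals $\frac1\pi\left(\frac65+\frac{12}5\arcsin\frac35\right)-\frac35=0.27357\ldots$, and the last term is at most $0.1146$. So $|v_1|^2\le2\cdot0.3882^2<0.3014$, and (\ref{v1}) gives the claim.
\end{proof}

\section{Examples}

In this section we show that the exponents in Theorems~\ref{thm2} and~\ref{thm3} are sharp. Let $\Gamma_b$ be the plane ellipse $s\mapsto(\cos s,b\sin s)$.

\begin{example}\label{ex1}
Let $1<p<2$ and $b\to0$. Consider a triangle with vertices on $\Gamma_b$, longest side $D$ and shortest side $h$. It lies in a rectangle with sides $D$ and $2b$, so $S\le Db$. Its middle side is at least $D/2$, so (\ref{curv}) gives $c\le8b/(Dh)$. We also have $c\le2/D$. Thus
$$
c\le\frac8D\min\left(1,\frac bh\right).
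$$
A convex curve has length at most $2\pi r$ in any disc of radius $r$. Consequently, for integers $0\le j\le k$, the triples with $2^{-j}<D\le2^{1-j}$ and $2^{-k}<h\le2^{1-k}$ have measure at most $C2^{-j-k}$. With constants depending only on $p$, we get
\begin{align*}
\M_p(\Gamma_b)&\le C\sum_{k\ge0}\sum_{j=0}^k2^{(p-1)j-k}\min(1,2^kb)^p\\
&\le C\sum_{k\ge0}2^{(p-2)k}\min(1,2^kb)^p\le Cb^{2-p}.
\end{align*}
The length of $\Gamma_b$ lies between $4$ and $2\pi$, so $\En_p(\Gamma_b)\to0$. By monotonicity in $p$, the same holds for $0<p\le1$.
\end{example}

\begin{example}\label{ex2}
Now let $b\to1$. The map $(x_1,x_2)\mapsto(x_1,bx_2)$ multiplies areas by $b$. So, by (\ref{curv}), the points of $\Gamma_b$ with parameters $s_1,s_2,s_3$ have curvature
$$
b\prod_{i<j}\left(\sin^2\frac{s_i+s_j}2+b^2\cos^2\frac{s_i+s_j}2\right)^{-1/2}.
$$
Hence $\En_p(\Gamma_b)$ is a smooth function of $b$. For $p\ge2$ it has a minimum at $b=1$ by (\ref{circle}), so $\En_p(\Gamma_b)-2\pi=O((b-1)^2)$.

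On the other hand, after rescaling to length $2\pi$, the horizontal and vertical widths of $\Gamma_b$ differ by an amount comparable to $|b-1|$. Therefore its Hausdorff distance to every circle in the plane is at least a constant times $|b-1|$. After a translation of $\sigma$, the $L^2$-norm of $\gamma'-\sigma'$ controls $\sup|\gamma-\sigma|$. So the left hand side of (\ref{stab}) is at least a constant times $(b-1)^2$, and the two sides of (\ref{stab}) are comparable.
\end{example}

\begin{example}\label{ex3}
Let $2\le p<3$ and fix a tame knot class. Take a smooth embedded curve $\Lambda\subset\R^3$ which coincides with a line $V\ni0$ outside the unit ball and which, closed up at infinity, represents this class. The Menger curvature is bounded on $\Lambda^3$. Let $\Phi$ be an orientation preserving M\"obius transformation taking $V\cup\{\infty\}$ onto a unit circle. For small $\varepsilon$, the curve $G_\varepsilon=\Phi(\varepsilon\Lambda\cup\{\infty\})$ is a smooth knot in the given class. Apart from a piece $A_\varepsilon$ of length $O(\varepsilon)$, it lies on the circle. Its length tends to $2\pi$, and its length in any ball of radius $r$ is at most $Cr$, uniformly in $\varepsilon$.

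The map $\Phi$ preserves circles and is bi-Lipschitz near the origin. Hence $c(x,y,z)\le C/\varepsilon$ whenever $x\in A_\varepsilon$ and $y,z\in G_\varepsilon$. Since $c$ is also at most $2$ divided by the longest side, for such triples
$$
c(x,y,z)\le\frac{C}{\varepsilon+|x-y|+|x-z|}.
$$
The triples with a point in $A_\varepsilon$ therefore contribute to $\M_p(G_\varepsilon)$ at most
$$
C\varepsilon+C\varepsilon\int_0^1\frac{r\,dr}{(\varepsilon+r)^p},
$$
which tends to zero because $p<3$. The other triples contribute at most $(2\pi)^3$. Thus $\limsup_{\varepsilon\to0}\En_p(G_\varepsilon)\le2\pi$.
\end{example}

\section{Proof of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume that $\M_2(E)<\infty$. For $m\in\mathbb{N}$ let
$$
F_m=\{y\in E:\Hh(E\cap B(y,r))\le mr\text{ for all }r>0\}.
$$
These Borel sets increase with $m$. They cover almost all of $E$, because $\Hh(E)<\infty$ and the upper density of $E$ is finite almost everywhere. So $L_m:=\Hh(F_m)\to L$.

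For large $m$ we have $L_m>0$, and $F_m$ satisfies (\ref{growth}). The left hand side of (\ref{exact}) is non-negative. Choosing $t=L_m/(2I(F_m))$ in Lemma~\ref{lem3}, we find that
$$
\frac16\M_2(F_m)+\frac{\pi^2}3L_m\ge\frac{L_m^4}{4I(F_m)}.
$$
Since $\M_2(F_m)\le\M_2(E)$ and $I(F_m)\le I(E)$, letting $m\to\infty$ gives (\ref{main}). For the unit circle, $L=I=2\pi$ and $\M_2=8\pi^3$, so both sides of (\ref{main}) equal $12\pi^3$. Other circles follow by scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By scaling, let $L=2\pi$. Then $\En_2(\Gamma)^2/(4\pi^2)=\M_2(\Gamma)/(8\pi^3)$. Let $J\le1$ be as in Lemma~\ref{lem4}. Theorem~\ref{thm1} gives $\M_2(\Gamma)\ge12\pi^3/J-4\pi^3$. Hence, for $p\ge2$,
$$
\frac{\En_p(\Gamma)^2}{4\pi^2}-1\ge\frac{\En_2(\Gamma)^2}{4\pi^2}-1\ge\frac32\left(\frac1J-1\right)\ge\frac32(1-J)\ge0.
$$
This proves (\ref{circle}). Together with Lemma~\ref{lem4} it also proves (\ref{stab}), since $\frac{52}3\cdot\frac23<12$. If equality holds in (\ref{circle}), then $\gamma'=\sigma'$ a.e. by (\ref{stab}), so $\Gamma$ is a circle. The statement about $p<2$ is Example~\ref{ex1}.
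\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By monotonicity it is enough to prove (\ref{gap}) for $p=3$. Note that $\En_3^3=\M_3$. We may assume that $L=2\pi$ and $\M_3(\Gamma)<\infty$.

By Theorem~\ref{thmB}, $\Gamma$ contains an arc $A$ of length $\ell\le\pi$ whose end points are at distance at most $0.191\,\ell$. Put $\rho=(\M_2(A)/\ell)^{1/2}$. By Theorem~\ref{thm1} and Lemma~\ref{lem5},
$$
\rho^2\ge\left(\frac{1.5}{0.4761}-2\right)\pi^2>1.15\,\pi^2,\qquad\text{so}\qquad\rho>1.072\,\pi .
$$

The function $\varphi(X)=X^{3/2}-\frac32X+\frac12$ is convex and non-negative on $[0,\infty)$. Theorem~\ref{thm2} gives $\M_2(\Gamma)\ge(2\pi)^3$, and hence
$$
\iiint_{\Gamma^3}\varphi(c^2)=\M_3(\Gamma)-\tfrac32\M_2(\Gamma)+\tfrac12(2\pi)^3\le\M_3(\Gamma)-(2\pi)^3.
$$
We restrict the integral to $A^3$ and apply Jensen's inequality:
$$
\M_3(\Gamma)-(2\pi)^3\ge\ell^3\varphi\left(\frac{\rho^2}{\ell^2}\right)=\rho^3-\tfrac32\rho^2\ell+\tfrac12\ell^3=(\rho-\ell)^2\left(\rho+\tfrac12\ell\right).
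$$
For $0<\ell<\rho$, the right hand side increases in $\rho$ and decreases in $\ell$. It is therefore at least
$$
0.072^2\cdot1.572\,\pi^3>0.008\,\pi^3=0.001\cdot(2\pi)^3,
$$
which proves (\ref{gap}). The statement about $2\le p<3$ follows from (\ref{circle}) and Example~\ref{ex3}.
\end{proof}

\section{Concluding remarks}

For $p=2$, inequality (\ref{circle}) reads $\M_2(\Gamma)\ge4\pi^2L$. It is linear in the length, and so it extends to links and to more general unions of loops.

\begin{theorem}\label{thm4}
Let $E\subset\R^d$ be a non-empty finite or countable union of loops $\Gamma_j$ with $\Hh(E)=\sum_j\Hh(\Gamma_j)<\infty$. Then $\En_p(E)\ge2\pi$ for all $p\ge2$, with equality only if $E$ is a single circle.
\end{theorem}

\begin{proof}
The loops overlap in sets of zero length. Hence, by Theorem~\ref{thm2},
$$
\M_2(E)\ge\sum_j\M_2(\Gamma_j)\ge4\pi^2\Hh(E),
$$
and $\En_p(E)\ge\En_2(E)\ge2\pi$. In the case of equality every $\Gamma_j$ is a circle. If there were two of them, $c$ would have to vanish almost everywhere on $\Gamma_1\times\Gamma_1\times\Gamma_2$. This is impossible, since a line meets $\Gamma_2$ in at most two points.
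\end{proof}

The essential boundary of a plane set of finite perimeter is, up to a set of zero length, a countable union of rectifiable Jordan curves whose lengths add up to the perimeter \cite{ACMM}. So Theorem~\ref{thm4} shows that the perimeter of such a set is at most $(4\pi^2)^{-1}$ times $\M_2$ of its essential boundary, and discs give equality.

Two related problems are not settled here. One is the best constant in (\ref{gap}). The other is whether the circle minimizes the two-parameter energies of Blatt and Reiter \cite{BR}, in which the area and the sides in (\ref{curv}) carry different powers. Lemma~\ref{lem1} depends on the exact form of $c^2$ and does not apply to them.

\begin{thebibliography}{99}

\bibitem{ACFGH} A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi, R. Howard, Circles minimize most knot energies, \textit{Topology} 42 (2003), 381--394.

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, \textit{J. Eur. Math. Soc.} 3 (2001), 39--92.

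\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BR} S. Blatt, Ph. Reiter, Towards a regularity theory for integral Menger curvature, \textit{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 149--181.

\bibitem{Ch} P. Chunaev, A new family of singular integral operators whose $L^2$-boundedness implies rectifiability, arXiv:1601.07319.

\bibitem{ChMT} P. Chunaev, J. Mateu, X. Tolsa, Singular integrals unsuitable for the curvature method whose $L^2$-boundedness still implies rectifiability, arXiv:1607.07663.

\bibitem{DS} E. Denne, J. M. Sullivan, The distortion of a knotted curve, \textit{Proc. Amer. Math. Soc.} 137 (2009), 1139--1148.

\bibitem{FHW} M. H. Freedman, Z.-X. He, Z. Wang, M\"obius energy of knots and unknots, \textit{Ann. of Math.} 139 (1994), 1--50.

\bibitem{GM} O. Gonzalez, J. H. Maddocks, Global curvature, thickness, and the ideal shapes of knots, \textit{Proc. Natl. Acad. Sci. USA} 96 (1999), 4769--4773.

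\bibitem{He} T. Hermes, \textit{Analysis of the first variation and a numerical gradient flow for integral Menger curvature}, PhD thesis, RWTH Aachen, 2012.

\bibitem{L} J. C. L\'eger, Menger curvature and rectifiability, \textit{Ann. of Math.} 149 (1999), 831--869.

\bibitem{M} M. S. Melnikov, Analytic capacity: discrete approach and curvature of measure, \textit{Sb. Math.} 186 (1995), 827--846.

\bibitem{MV} M. S. Melnikov, J. Verdera, A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs, \textit{Internat. Math. Res. Notices} (1995), 325--331.

\bibitem{SSM1} P. Strzelecki, M. Szuma\'nska, H. von der Mosel, Regularizing and self-avoidance effects of integral Menger curvature, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 9 (2010), 145--187.

\bibitem{SSM2} P. Strzelecki, M. Szuma\'nska, H. von der Mosel, On some knot energies involving Menger curvature, \textit{Topology Appl.} 160 (2013), 1507--1529.

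\bibitem{SM1} P. Strzelecki, H. von der Mosel, On rectifiable curves with $L^p$-bounds on global curvature: self-avoidance, regularity, and minimizing knots, \textit{Math. Z.} 257 (2007), 107--130.

\bibitem{SM2} P. Strzelecki, H. von der Mosel, Menger curvature as a knot energy, \textit{Phys. Rep.} 530 (2013), 257--290.

\bibitem{TV} X. Tolsa, J. Verdera, May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure?, \textit{Ann. Acad. Sci. Fenn. Math.} 31 (2006), 479--494.

\bibitem{Voi} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, I, \textit{Comm. Math. Phys.} 155 (1993), 71--92.

\bibitem{Vol} A. Volkmann, A monotonicity formula for free boundary surfaces with respect to the unit ball, \textit{Comm. Anal. Geom.} 24 (2016), 195--221.

\end{thebibliography}

\end{document}
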